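\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\T}{\mathcal{T}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Des}{\mathrm{Des}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\maj}{\mathrm{maj}}
\newcommand{\row}{\mathrm{row}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}

\title[Between the plactic and the forgotten monoid]{Schur positivity between the plactic\\ and the forgotten monoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On each triple of letters, impose either the plactic or the forgotten relations. The resulting monoid preserves certain weighted inversion numbers and the Schensted tableaux of certain subwords. We prove that, for every such monoid, all common level sets of these invariants are Schur positive. They remain so when classes that are dual equivalence graphs are removed. This gives a common refinement of the positivity of plactic classes, of forgotten classes, of LLT polynomials of ribbons and of Macdonald polynomials, and it proves a weak form of a conjecture of Assaf. We deduce that, for $q_{ac}$-commuting variables of square zero, the single relation $e_1e_2=e_2e_1$ makes all noncommutative Schur functions positive.
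\end{abstract}

\maketitle

\section{Introduction}

Lascoux and Sch\"utzenberger~\cite{LS} observed that there are two ways to make the first two noncommutative elementary symmetric functions commute on three letters $a<b<c$. One may impose the \emph{plactic relations}
\begin{equation}\label{eq:plactic}
acb\equiv cab,\qquad bac\equiv bca,
\end{equation}
or the \emph{forgotten relations}
\begin{equation}\label{eq:forgotten}
acb\equiv bac,\qquad bca\equiv cab.
\end{equation}
The plactic class of a permutation $w\in S_n$ is determined by its Schensted tableau $P(w)$. Novelli and Schilling~\cite{NS} proved that its forgotten class is determined by its number of inversions and the relative order of $1$ and $n$. In both monoids, every class $S$ is \emph{Schur positive}. This means that the sum of Gessel's quasi-symmetric functions
\begin{equation}
F(S):=\sum_{w\in S}F_{n,\Des(w)}
\end{equation}
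is a nonnegative combination of Schur functions.

The choice can be made separately for each triple. Let $\T$ be any set of three-element subsets of $[n]=\{1,\dots,n\}$. Impose~\eqref{eq:forgotten} on the triples of $\T$, called \emph{forgotten}, and~\eqref{eq:plactic} on the others, called \emph{plactic}. We refer to the resulting classes of $S_n$ as \emph{mixed classes}. For example, if $\T$ consists of the triples of $\{1,2,3,4\}$, then
\begin{equation}\label{eq:class}
\{35124,\ 31524,\ 31254,\ 23154,\ 23514\}
\end{equation}
is a mixed class of $S_5$, with generating function $s_{32}$.

Assaf's approach to LLT and Macdonald polynomials is the case where a triple is forgotten when its extreme letters are close. She conjectured that these classes are Schur positive~\cite[Conjecture 5.6]{Assaf}; see also~\cite[Conjecture 2.16]{BF}. Blasiak~\cite{Bl} reported experimental evidence that this holds for every $\T$. He also showed that positivity can fail if the choice of relations depends on the surrounding letters. Positivity is known for the forgotten monoid and for the classes that are dual equivalence graphs~\cite{Assaf,Roberts}.

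The coefficients of LLT polynomials are sums over unions of Assaf's classes. Their positivity was proved by Grojnowski and Haiman~\cite{GH}. Gu, Guo, Qiu and Zhang~\cite{GGQZ} and Jiang, Jing and Liu~\cite{JJL} recently gave elementary proofs, and formulas, for those that occur in Macdonald polynomials.

In this paper, $\T$ is arbitrary. We consider the two kinds of statistics that classify the plactic and the forgotten classes: weighted inversion numbers, and tableaux $P(w|_B)$, where $w|_B$ is the subword formed by a set $B$ of letters. By an \emph{invariant} we mean a statistic of one of these kinds that is constant on the mixed classes. Our main result, Theorem~\ref{thm:main}, states that \emph{every common level set of any family of invariants is Schur positive}. For LLT polynomials of ribbons, this allows independent parameters on different parts of the tuple, and prescribed plactic classes on others. To our knowledge, these refinements are new. Theorem~\ref{thm:deg} shows that positivity survives the removal of classes that are dual equivalence graphs. Theorem~\ref{thm:torus} shows that, in $q$-commuting variables of square zero, the condition of Lascoux and Sch\"utzenberger is already enough for positivity.

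We do not prove Assaf's conjecture itself. What remains open is to separate two classes that have the same invariants when neither is a dual equivalence graph.

The proof builds a representation of $S_n$ out of congruences, one for each elementary invariant. For a unit interval graph and a single parameter, these are the Goresky--Kottwitz--MacPherson congruences~\cite{GKM} for the twin of a Hessenberg variety~\cite{AB}, whose character is an LLT polynomial~\cite{MS}. The ideas of solving such congruences one vertex at a time and of reducing to rank two are those of Braden and MacPherson~\cite{BM} and of Guillemin and Zara~\cite{GZ}. The new point is that Schensted tableaux can be encoded by conditions of the same kind, using Kazhdan--Lusztig cells. The mere existence of $\T$ then makes all these conditions compatible in rank two.

Section~\ref{sec:invariants} describes the invariants and the ways in which they can overlap. Section~\ref{sec:local} attaches a condition to each of them and treats rank two. Section~\ref{sec:canonical} constructs a triangular basis of simultaneous solutions, from which Theorem~\ref{thm:main} is deduced in Section~\ref{sec:characters}. Theorems~\ref{thm:deg} and~\ref{thm:torus} are proved in Sections~\ref{sec:deg} and~\ref{sec:torus}. Section~\ref{sec:llt} contains the applications to LLT and Macdonald polynomials.

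\section{Invariants}
\label{sec:invariants}

Fix $\T$. A \emph{weight} $\omega$ assigns an integer $\omega(ac)$ to each pair of letters $a<c$. Let $\inv_\omega(w)$ be the sum of the $\omega(ac)$ over the pairs such that $c$ precedes $a$ in $w$. A plactic rewriting only exchanges $a$ and $c$. A forgotten rewriting trades an inversion of $a,b$ for an inversion of $b,c$. Hence $\inv_\omega$ is an invariant if and only if, for all $a<b<c$,
\begin{equation}\label{eq:weights}
\begin{cases}
\omega(ac)=0 & \text{if $\{a,b,c\}$ is plactic},\\
\omega(ab)=\omega(bc) & \text{if $\{a,b,c\}$ is forgotten}.
\end{cases}
\end{equation}
In that case we call $\omega$ an invariant weight. A pair is an \emph{edge} if some invariant weight is nonzero on it.

\begin{remark}\label{rem:edges}
Let $a<b<c$. If $ac$ is an edge, then $\{a,b,c\}$ is forgotten. If $\{a,b,c\}$ is forgotten, then $ab$ is an edge if and only if $bc$ is.
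\end{remark}

A triangle $a<b<c$ of this graph has two \emph{short sides} $ab$, $bc$ and a \emph{long side} $ac$. An edge is \emph{inner} if it is a short side of some triangle, and \emph{outer} otherwise. The \emph{blocks} are the classes of edges for the equivalence generated by lying in a common triangle.

\begin{lemma}\label{lem:blocks}
The outer edges form a forest. Every invariant weight is constant on the inner edges of each block.
\end{lemma}

\begin{proof}
The smallest vertex of a cycle lies on two of its edges $ab$ and $ac$, with $b<c$. By Remark~\ref{rem:edges}, $ab$ is inner. This proves the first statement.

Let $\omega$ be invariant, and call $\omega(ab)=\omega(bc)$ the value of the triangle $a<b<c$. Suppose that $ac$ is inner. By symmetry, we may assume that there is a triangle $a<c<d$. Then $bd$ is an edge by Remark~\ref{rem:edges}, so that $\omega(ac)=\omega(cd)=\omega(bc)$. Thus $\omega$ takes the value of a triangle on each of its inner edges.

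It remains to compare two triangles that share an outer edge. They are of the form $a<b<c$ and $a<b'<c$, with $b<b'$. Then $\omega(ab)=\omega(bb')=\omega(b'c)$, so they have the same value.
\end{proof}

Suppose now that $P(w|_B)$ is an invariant. This tableau determines the relative order in $w$ of any two consecutive elements of $B$, so these form an edge. If $|B|\le3$, these relative orders determine the tableau, and we obtain nothing new. If $|B|\ge4$, we call $B$ a \emph{plactic set}.

\begin{lemma}\label{lem:noswap}
Let $B$ be a plactic set.
\begin{enumerate}
\item Let $x<y$ be in $B$, with $\{x,y\}\ne\{\min B,\max B\}$, and let $z\notin B$. Then $\{x,y,z\}$ is forgotten if and only if $x<z<y$.
\item No triple contained in $B$ is forgotten.
\end{enumerate}
\end{lemma}

\begin{proof}
Recall that plactic equivalence is compatible with restriction to an interval of the alphabet, and preserves the length of a longest increasing subsequence.

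Statement (1) says that the rewritings on $\{x,y,z\}$ do not exchange $x$ and $y$. Assume that they do. Let $I$ be the decreasing word on the letters of $B$ strictly between $x$ and $y$. If $y$ has a successor $v$ in $B$, then there are two equivalent permutations whose restrictions to $B\cap[x,v]$ are $xyvI$ and $yxvI$. Only the first of these words has an increasing subsequence of length three, a contradiction. Otherwise $x$ has a predecessor $v$ in $B$, and we use $Ivxy$ and $Ivyx$.

For (2), suppose that $a<b<c$ is a forgotten triple in $B$. Its rewritings exchange $b$ and $c$, so these letters are not consecutive in $B$. The successor $v$ of $b$ is therefore less than $c$. The preceding argument now applies with $(x,y,z)=(a,b,c)$.
\end{proof}

By a \emph{support} we mean an edge or a plactic set.

\begin{proposition}\label{prop:overlap}
Two distinct supports are disjoint, or are both intervals of their union, or are the long side and a short side of a triangle.
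\end{proposition}

\begin{proof}
For two edges this is Remark~\ref{rem:edges}.

Let $B$ be a plactic set and let $ac$, with $a<c$, be an edge meeting $B$. We claim that $a$ and $c$ are consecutive in $B$, or $a=\max B$, or $c=\min B$. If both letters are in $B$, this follows from Remark~\ref{rem:edges} and Lemma~\ref{lem:noswap}(2). By symmetry, it remains to exclude the case where $a\in B$, $c\notin B$, and $a$ has a successor $y$ in $B$.

In that case $y<c$ is impossible, since $\{a,y,c\}$ would be forgotten, contrary to Lemma~\ref{lem:noswap}(1). So $a<c<y$, this triple is forgotten, and $cy$ is an edge. Suppose that $a$ has a predecessor $x$ in $B$. Since $|B|\ge4$, Lemma~\ref{lem:noswap}(1) shows that $\{x,c,y\}$ is forgotten. Hence $xc$ is an edge and $\{x,a,c\}$ is forgotten, contrary to the same lemma. If $a$ has no predecessor, then $y$ has a successor, and the symmetric argument applies. This proves the claim, and hence the proposition for a plactic set and an edge.

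Finally, let $x$ belong to two plactic sets $B$ and $B'$. If $x$ has a successor in each of them, the claim shows that these successors are equal. The same holds for predecessors. Therefore $B$ and $B'$ are intervals of $B\cup B'$.
\end{proof}

\section{Local conditions}
\label{sec:local}

We identify functions on $S_n$ with linear combinations of words. The symmetric group acts on them by permuting \emph{positions}. We write $\le$ for the Bruhat order.

Let us recall what we need from Kazhdan--Lusztig theory. For every set of letters $B$, there are rational combinations $b_w$ of permutations of $B$, and integers $\rho_B(w)\ge0$, both indexed by the permutations $w$ of $B$, with the following properties.
\begin{itemize}
\item[(K1)] $b_w$ is the sum of $w$ and a combination of words $v>w$.
\item[(K2)] If $w_i<w_{i+1}$, then $b_w$ is fixed by the exchange of positions $i$ and $i+1$.
\item[(K3)] We have $\rho_B(v)=\rho_B(w)$ if and only if $P(v)=P(w)$. For every $d$, the span of the $b_w$ with $\rho_B(w)\le d$ is stable under permutations of positions.
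\end{itemize}
Indeed, identify $w$ with the permutation $x$ that sends each letter to its position in the reversal of $w$, and let $b_w$ be the element $C'_x$ of~\cite{KL} at $q=1$. Positions are then permuted by left multiplication, and the left cells are the plactic classes~\cite[Chapter 6]{BB}. We take for $\rho_B$ a numbering of the left cells compatible with $\le_L$. For two letters $a<c$, we have $b_{ac}=ac+ca$ and $b_{ca}=ca$, and we take $\rho(ac)=0$ and $\rho(ca)=1$.

For a permutation $w$ of a larger alphabet $Y$, put $\rho_B(w)=\rho_B(w|_B)$. Define $b_w^B$ by replacing the subword $w|_B$ with $b_{w|_B}$, all other letters staying in place. Then
\begin{equation}
L^B_d:=\mathrm{span}\{b^B_w\mid\rho_B(w)\le d\}
\end{equation}
is the representation induced from the one in (K3). The induction theorem for cells~\cite[Section 3]{Geck} states that a left ideal spanned by Kazhdan--Lusztig elements of a parabolic subgroup induces a left ideal spanned by Kazhdan--Lusztig elements. In our notation:
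\begin{itemize}
\item[(K4)] If $B$ is an interval of $Y$, then $L^B_d=\mathrm{span}\{b^Y_w\mid \rho_B(w)\le d\}$.
\end{itemize}

We now attach a polynomial $\ell_B$ to each support $B$. Let $R_0$ be the polynomial ring over $\Q$ with variables $z^K_1,\dots,z^K_n$ for each block $K$, and a variable $d_B$ for each plactic set $B$. For an edge $ac$ of $K$, put $d_{ac}=z^K_c-z^K_a$. The linear forms $d_B$, for $B$ a support, are pairwise nonproportional. Three of them are dependent only if they correspond to the sides of a triangle.

Let $R$ be obtained from $R_0$ by adjoining, for each outer edge $e$, two variables $t_e,u_e$ subject to
\begin{equation}
d_e=t_eu_e.
\end{equation}
By Lemma~\ref{lem:blocks}, these $d_e$ are linearly independent. Hence $R$ is a polynomial ring, and it is free over $R_0$. Put $\ell_e=t_e$ for an outer edge, and $\ell_B=d_B$ for every other support. Any two of the $d_B$ form a regular sequence in $R_0$, and hence in $R$. The $\ell_B$ are therefore pairwise coprime.

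We grade $R$ by a free abelian group with one generator $\gamma_K$, $\gamma_e$, $\gamma_B$ for each block, outer edge and plactic set, respectively:
\begin{equation}
\deg z_i^K=\gamma_K,\qquad \deg t_e=\gamma_e,\qquad \deg u_e=\gamma_K-\gamma_e\ \ (e\in K),\qquad \deg d_B=\gamma_B.
\end{equation}
For $w\in S_n$, define
\begin{equation}
g_B(w)=\ell_B^{\rho_B(w)},\qquad g(w)=\prod_B g_B(w),\qquad \delta(w)=\deg g(w),
\end{equation}
where the product runs over all supports.

\begin{remark}\label{rem:degree}
The degree $\delta(w)$ records the number of inverted inner edges in each block, the set of inverted outer edges, and the tableau of each plactic set. By Section~\ref{sec:invariants}, it determines the value of every invariant at $w$.
\end{remark}

To each support we attach the module of functions $S_n\to R$
\begin{equation}
N_B:=\sum_d \ell_B^d\,R\,L^B_d=\bigoplus_{w\in S_n}R\,g_B(w)\,b^B_w .
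\end{equation}
It is graded and stable under $S_n$. Our object of study is
\begin{equation}
M:=\bigcap_B N_B .
\end{equation}

Call a set $J$ of supports \emph{good} if, for each $w\in S_n$, some element of $\bigcap_{B\in J}N_B$ involves only words $v\ge w$ and has the value $\prod_{B\in J}g_B(w)$ at $w$.

\begin{proposition}\label{prop:local}
If $\p$ is a prime ideal of $R$ of height at most two, then the set $J=\{B\mid \ell_B\in\p\}$ is good.
\end{proposition}

\begin{proof}
Since $R$ is free over $R_0$, the prime $\p\cap R_0$ has height at most two. It contains the linear forms $d_B$ for $B\in J$. So either $|J|\le2$, or $J$ consists of the three sides of a triangle. The case $|J|\le1$ follows from (K1).

Let $J=\{B,B'\}$. These cannot be the long side and a short side of a triangle, since the other short side would then belong to $J$. By Proposition~\ref{prop:overlap}, two cases remain. If both sets are intervals of $Y=B\cup B'$, then $g_B(w)g_{B'}(w)b^Y_w$ is a suitable element by (K4). If they are disjoint, replace $w|_B$ with $b_{w|_B}$ and $w|_{B'}$ with $b_{w|_{B'}}$ simultaneously, and multiply by $g_B(w)g_{B'}(w)$.

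Let $J$ consist of the sides of a triangle $a<b<c$. For an edge $e$, membership of $f$ in $N_e$ means that $f(v)\equiv f(v')\bmod\ell_e$ whenever $v'$ is obtained from $v$ by exchanging the two letters of $e$. We may therefore keep all other letters in place and work with six words. Put $p=\ell_{ab}$, $r=\ell_{bc}$ and $s=\ell_{ac}$, so that $s$ divides $p+r$. The required elements are the rows of the following table.
\begin{equation}
\begin{array}{|c|cccccc|}
\hline
w & abc & acb & bac & bca & cab & cba\\ \hline
abc & 1&1&1&1&1&1\\
acb & 0&r&0&p+r&r&p+r\\
bac & 0&0&p&p&p+r&p+r\\
bca & 0&0&0&ps&0&ps\\
cab & 0&0&0&0&rs&rs\\
cba & 0&0&0&0&0&prs\\ \hline
\end{array}
\end{equation}
\end{proof}

\section{Triangular elements}
\label{sec:canonical}

We pass from rank two to the general case by a form of the Chinese remainder theorem.

\begin{lemma}\label{lem:crt}
Let $g_1,\dots,g_m\in R$ be nonzero and pairwise coprime, and let $r_1,\dots,r_m\in R$. Suppose that, for every prime $\p$ of height at most two, the congruences $r\equiv r_j\bmod g_j$ with $g_j\in\p$ have a common solution. Then all $m$ congruences have a common solution.
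\end{lemma}

\begin{proof}
Let $r$ solve the first $k-1$ congruences, and put $G=g_1\cdots g_{k-1}$. It suffices to show that $r-r_k$ lies in the ideal $(G,g_k)$, since we can then correct $r$ by a multiple of $G$. If this ideal is proper, its associated primes have height two, by Macaulay's unmixedness theorem. Membership can be tested after localizing at each such prime $\p$. Let $r'$ be the solution provided for $\p$. In $R_\p$, the element $r-r'$ is divisible by $G$, and $r'-r_k$ is divisible by $g_k$.
\end{proof}

Fix a total order on $S_n$ that extends the Bruhat order. By (K1),
\begin{equation}\label{eq:divides}
f\in N_B \text{ and $f$ vanishes before $w$}\quad\Longrightarrow\quad g_B(w)\text{ divides }f(w).
\end{equation}
Call a function on an initial segment of this order \emph{admissible} if, for each support $B$, it is the restriction of an element of $N_B$.

\begin{proposition}\label{prop:extend}
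Every admissible function is the restriction of an element of $M$.
\end{proposition}

\begin{proof}
Let $f$ be admissible on a proper initial segment $I$, and let $v$ be the next word. It suffices to extend $f$ admissibly to $v$. For each $B$, choose $f_B\in N_B$ extending $f$. We need a value $r$ such that
\begin{equation}\label{eq:system}
r\equiv f_B(v)\bmod g_B(v)\qquad\text{for all }B,
\end{equation}
for then $f_B+(r-f_B(v))b^B_v$ lies in $N_B$ and agrees with the extension.

Let $\p$ and $J$ be as in Proposition~\ref{prop:local}. If the first nonzero value of $f$ occurs at $w$, it is divisible by $\prod_{B\in J}g_B(w)$, by~\eqref{eq:divides}. Since $J$ is good, we can cancel this value by subtracting an element of $\bigcap_{B\in J}N_B$ that vanishes before $w$. The difference is still the restriction of an element of $N_B$ for each $B\in J$. Repeating this step, we find $f_J\in\bigcap_{B\in J}N_B$ that extends $f$.

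For $B\in J$, the function $f_J-f_B$ vanishes on $I$. By~\eqref{eq:divides}, $f_J(v)$ solves the congruences~\eqref{eq:system} indexed by $J$. Lemma~\ref{lem:crt} now gives $r$.
\end{proof}

A composition $\alpha$ of $n$ cuts each word into factors of lengths $\alpha_1,\alpha_2,\dots$. The Young subgroup $S_\alpha$ permutes the positions inside each factor. An orbit of $S_\alpha$ is described by the sequence whose $i$-th term is the index of the factor containing the letter $i$. We order the orbits lexicographically by these sequences, and each orbit by a linear extension of the Bruhat order. The resulting total order extends the Bruhat order. Indeed, a transposition that creates an inversion moves the smaller letter to the right.

Let $W^+_\alpha$ (resp.\ $W_\alpha^-$) be the set of words whose factors are increasing (resp.\ decreasing). These are the first (resp.\ last) words of the orbits. Let $E^+_\alpha$ and $E^-_\alpha$ be the symmetrizing and antisymmetrizing idempotents of $S_\alpha$.

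\begin{proposition}\label{prop:basis}
Let $\epsilon=\pm$. The $R$-module $E^\epsilon_\alpha M$ has a homogeneous basis $(f_w)_{w\in W^\epsilon_\alpha}$ such that $f_w(w)=g(w)$ and $f_w$ vanishes on all orbits before that of $w$.
\end{proposition}

\begin{proof}
Write $E=E_\alpha^\epsilon$. We first show the following, for each support $B$ and each $w\in W^\epsilon_\alpha$.
\begin{enumerate}
\item[(a)] $Eb^B_w$ vanishes on the orbits before that of $w$, and is nonzero at $w$.
\item[(b)] If $f\in EN_B$ vanishes on these orbits, then $g_B(w)$ divides $f(w)$.
\end{enumerate}
The vanishing in (a) follows from (K1).

Let $\epsilon=+$. The words of the orbit of $w$ that can occur in $b^B_w$ arise by permuting the letters of $B$ inside each factor. By (K2) they all have coefficient $1$, which gives (a). Statement (b) is~\eqref{eq:divides}.

Let $\epsilon=-$. Then $w$ is the only word of its orbit that occurs in $b^B_w$, which gives (a). By (K2), $Eb^B_v=0$ unless the letters of $B$ decrease in each factor of $v$. If they do, the last word $v'$ of the orbit of $v$ satisfies $v'|_B=v|_B$ and $Eb^B_v=\pm Eb^B_{v'}$. So $EN_B$ is spanned by the $g_B(v')Eb^B_{v'}$ with $v'\in W^-_\alpha$, and (b) follows from (a).

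Now consider the function $|S_\alpha|\,g(w)\,Ew$ on the orbits up to that of $w$. By (a), it is the restriction of a rational multiple of $g(w)Eb_w^B\in N_B$, for every $B$. By Proposition~\ref{prop:extend}, it extends to an element of $M$. Apply $E$ to this element and take the component of degree $\delta(w)$ to obtain $f_w$.

The $f_w$ are independent by triangularity. They span $EM$ by (b), since the $g_B(w)$ are pairwise coprime.
\end{proof}

\section{Characters and positivity}
\label{sec:characters}

Let $\m$ be the ideal generated by the variables of $R$. Then
\begin{equation}
V:=M/\m M=\bigoplus_\delta V_\delta
\end{equation}
is a graded representation of $S_n$ over $\Q$. We can now prove our main result.

\begin{theorem}\label{thm:main}
Let $\T$ be any set of triples. Consider any family of statistics of the form $\inv_\omega(w)$ or $P(w|_B)$ that are constant on the mixed classes. Then the set of permutations on which these statistics take prescribed values is Schur positive.

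More precisely, this set is a union of sets $C_\delta=\{w\mid\delta(w)=\delta\}$, and $F(C_\delta)$ is the Frobenius characteristic of $V_\delta$.
\end{theorem}

\begin{proof}
By Remark~\ref{rem:degree}, only the last assertion needs proof. The coefficient of $x^\alpha$ in the Frobenius characteristic of $V_\delta$ is $\dim E^+_\alpha V_\delta$. Since $E_\alpha^+$ is an $R$-linear idempotent, we have
\begin{equation}
E^+_\alpha V=E^+_\alpha M/\m E^+_\alpha M.
\end{equation}
By Proposition~\ref{prop:basis}, the part of degree $\delta$ of this space has dimension $|W^+_\alpha\cap C_\delta|$. This is also the coefficient of $x^\alpha$ in $F(C_\delta)$. Both functions are quasi-symmetric, so they are equal.
\end{proof}

\begin{example}\label{ex:five}
Let $n=5$, and let $\T$ consist of the triples of $\{1,2,3,4\}$. The number of inversions among $1,2,3,4$ is an invariant, and so is the relative order of $4$ and $5$. The $16$ permutations with two such inversions and with $5$ before $4$ have generating function
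\begin{equation}
s_{32}+s_{311}+s_{221}.
\end{equation}
They include the class~\eqref{eq:class}. So the invariants do not always separate the mixed classes.
\end{example}

\section{Dual equivalence classes}
\label{sec:deg}

At three consecutive positions, a word admits exactly one rewriting if the three letters are not monotone, and none otherwise. Following~\cite{Assaf}, we say that a mixed class $D$ is a \emph{dual equivalence graph of shape $\lambda$} if there is a bijection from a plactic class of shape $\lambda$ onto $D$ that preserves descent sets and commutes with the rewritings at each position. In that case $F(D)=s_\lambda$.

\begin{theorem}\label{thm:deg}
Let $S$ be a level set as in Theorem~\ref{thm:main}, and let $D_1,\dots,D_m\subseteq S$ be mixed classes that are dual equivalence graphs. Then $S\setminus(D_1\cup\dots\cup D_m)$ is Schur positive.
\end{theorem}

We draw diagrams in the English convention. A \emph{reading} of $\lambda$ is a list of its cells in which each cell precedes all other cells weakly to its northeast. For a filling $Z$, let $\row(Z)$ be its reading by rows, from bottom to top, and let $\col(Z)$ be its reading by columns, from left to right.

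\begin{lemma}\label{lem:rigid}
A mixed class that is a dual equivalence graph of shape $\lambda$ contains $\row(T)$ and $\col(T)$ for some standard tableau $T$ of shape $\lambda$ with $g(\row(T))=g(\col(T))$.
\end{lemma}

\begin{proof}
Let $\phi$ be the given bijection, and let $T_0$ be the tableau of the plactic class. We identify cells with their entries in $T_0$. Any two readings are connected by steps
\begin{equation}\label{eq:step}
X\,xy\,Y\longleftrightarrow X\,yx\,Y,
\end{equation}
where $x$ is strictly northwest of $y$. The southwest corner of the rectangle spanned by $x$ and $y$ occurs in $X$. Choose a cell $z$ of $X$ weakly northeast of this corner and maximal in $X$ for the northeast order. It is not weakly northeast of $x$ or $y$. Hence it lies in the rectangle, and $x<z<y$.

Thus $X$ can be rearranged into the beginning $X'$ of a reading, with $X'$ ending in $z$. After this rearrangement,~\eqref{eq:step} is a plactic rewriting. By induction on the length, it follows that any two beginnings of readings on the same cells are plactically equivalent. In particular, this holds for $X$ and $X'$. Symmetrically, $Y$ is plactically equivalent to a word $Y'$ whose first letter lies between $x$ and $y$.

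The words $X'xyY'$ and $X'yxY'$ are related by rewritings at two overlapping triples of positions. So are their images under $\phi$, which can therefore differ only by the exchange of the two middle letters. A forgotten rewriting moves three letters, so these rewritings are plactic. By Remark~\ref{rem:edges}, the exchanged letters do not form an edge.

Now undo the rewritings leading from $X$ to $X'$ and from $Y$ to $Y'$. They do not involve the two middle positions. So the images of the two words in~\eqref{eq:step} also differ by the exchange of these two letters.

Define a filling $T$ by $\row(T)=\phi(\row(T_0))$. We have shown that $\col(T)=\phi(\col(T_0))$, and that these two words invert the same edges. They have the same tableau on each plactic set, being in the same mixed class. Hence $g$ takes the same value on them. Finally, $T$ is standard because $\phi$ preserves descents.
\end{proof}

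\begin{proposition}\label{prop:bound}
The coefficient of $s_\lambda$ in $F(C_\delta)$ is at least the number of standard tableaux $T$ of shape $\lambda$ such that $g(\row(T))$ and $g(\col(T))$ are equal and have degree $\delta$.
\end{proposition}

\begin{proof}
Let $\alpha$ be the reversal of $\lambda$ and let $\beta$ be its conjugate. Let $\sigma$ be the permutation of positions taking $\row(Z)$ to $\col(Z)$ for all fillings $Z$. The operator $\sigma^{-1}E^-_\beta\sigma E^+_\alpha$ is a nonzero multiple of a Young symmetrizer of shape $\lambda$. So the coefficient in question is $\dim E^-_\beta\sigma E^+_\alpha V_\delta$.

For $T$ as in the statement, take the basis element $f_{\row(T)}$ of $E^+_\alpha M$, and put $h_T=|S_\beta|\,E^-_\beta\sigma f_{\row(T)}$. Let $m_{TT'}$ be the coefficient in $h_T$ of the basis element of $E^-_\beta M$ indexed by $\col(T')$. It suffices to show that the matrix $(m_{TT'})$ is unitriangular, for then the $h_T$ have independent images in $V_\delta$.

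For a filling $Z$, let $r(Z)$ and $c(Z)$ list the rows and the columns of the letters $1,\dots,n$. We compare these lists lexicographically. By Proposition~\ref{prop:basis}, $f_{\row(T)}$ vanishes at $\row(Z)$ unless $r(Z)\le r(T)$. Moreover, $m_{TT'}$ depends linearly on the values of $h_T$ at the words $\col(Z)$ with $c(Z)\le c(T')$. Consider, then, a filling $Z$ with
\begin{equation}
r(Z)\le r(T)\qquad\text{and}\qquad c(Z)\le c(T').
\end{equation}

Suppose that $Z$, $T$ and $T'$ are not all equal, and let $i$ be the smallest letter on which they disagree. The smaller letters fill a common shape $\nu$. In $T$ and $T'$, the letter $i$ occupies addable corners of $\nu$. In $Z$, it lies outside $\nu$, weakly above the first corner and weakly to the left of the second. If the second corner were weakly below the first, this would force the three cells to coincide. Hence $r(T')<r(T)$.

It follows that $m_{TT'}=0$ if $r(T')>r(T)$. For $T'=T$, only $Z=T$ contributes, and $m_{TT}=g(\row(T))/g(\col(T))=1$.
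\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:deg}]
By Lemma~\ref{lem:rigid}, distinct classes $D_i$ of shape $\lambda$ give distinct tableaux. Each of them is counted in Proposition~\ref{prop:bound} for some $C_\delta\subseteq S$. So the number of these classes is at most the coefficient of $s_\lambda$ in $F(S)$.
\end{proof}

\begin{corollary}
A mixed class is Schur positive whenever all other classes with the same invariants are dual equivalence graphs.
\end{corollary}

\begin{example}
The class~\eqref{eq:class} is a dual equivalence graph. It contains the row word $35124$ and the column word $31524$ of the tableau with rows $124$ and $35$. Removing it from the set of Example~\ref{ex:five} leaves $s_{311}+s_{221}$.
\end{example}

\section{Noncommutative elementary symmetric functions}
\label{sec:torus}

For $a<c$, let $q_{ac}$ be a Laurent monomial, with coefficient $1$, in some commuting parameters. Consider the algebra generated by $\xi_1,\dots,\xi_n$ subject to
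\begin{equation}
\xi_a^2=0,\qquad \xi_c\xi_a=q_{ac}\,\xi_a\xi_c\quad(a<c).
\end{equation}
The increasing products $\xi_Y$, for $Y\subseteq[n]$, form a basis. Put
\begin{equation}
e_k(\xi):=\sum_{i_1>\dots>i_k}\xi_{i_1}\cdots \xi_{i_k}.
\end{equation}
When these elements commute, they define an element $f(\xi)$ for every symmetric function $f$.

\begin{theorem}\label{thm:torus}
If $e_1(\xi)e_2(\xi)=e_2(\xi)e_1(\xi)$, then all the $e_k(\xi)$ commute. Moreover, the coefficient of every $\xi_Y$ in every $s_\lambda(\xi)$ is a Laurent polynomial with nonnegative coefficients.
\end{theorem}

\begin{proof}
For $a<b<c$, the coefficient of $\xi_a\xi_b\xi_c$ in $e_1e_2-e_2e_1$ is
\begin{equation}
(q_{ac}-1)(q_{ab}-q_{bc}).
\end{equation}
Declare the triple forgotten when $q_{ac}\neq1$. The exponents of each parameter then satisfy~\eqref{eq:weights}.

Let $q(w)$ be the product of the $q_{ac}$ over the inversions of $w$. By Theorem~\ref{thm:main} for the alphabet $Y$, the sum
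\begin{equation}
F_Y=\sum_w q(w)F_{|Y|,\Des(w)}
\end{equation}
over the permutations of $Y$ is symmetric and Schur positive.

Let $h_k(\xi)$ be the sum of the $\xi_Y$ with $|Y|=k$. The coefficient of $\xi_Y$ in $h_{\alpha_1}(\xi)h_{\alpha_2}(\xi)\cdots$ is that of $x^\alpha$ in $F_Y$, namely $\langle F_Y,h_\alpha\rangle$. Hence the $h_k(\xi)$ commute. So do the $e_k(\xi)$, because the series $\sum h_k(\xi)t^k$ and $\sum e_k(\xi)(-t)^k$ are inverse to each other. By linearity, the coefficient of $\xi_Y$ in $s_\lambda(\xi)$ is $\langle F_Y,s_\lambda\rangle$.
\end{proof}

\section{Applications to LLT and Macdonald polynomials}
\label{sec:llt}

Let $G$ be a natural unit interval graph on $[n]$: if $ac$ is an edge of $G$ and $a<b<c$, then so are $ab$ and $bc$. Call an edge $ac$ of $G$ \emph{maximal} if $[a,c]$ is not contained in the interval spanned by another edge. Let $G_1,\dots,G_p$ be the $2$-connected components of $G$, bridges included. Let $\inv_i(w)$ be the number of edges of $G_i$ inverted in $w$.

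\begin{corollary}\label{cor:llt}
Let $B_1,\dots,B_m$ be intervals of $[n]$, none of which contains two vertices of a triangle of $G$. Let $T_j$ be a standard tableau on the alphabet $B_j$. Then
\begin{equation}
\sum_{\substack{w\in S_n\\ P(w|_{B_j})=T_j\text{ for all }j}}
q_1^{\inv_1(w)}\cdots q_p^{\inv_p(w)}
\Bigl(\prod_{\substack{e\text{ maximal}\\ e\text{ inverted in }w}}t_e\Bigr)
F_{n,\Des(w)}
\end{equation}
is Schur positive, the $q_i$ and the $t_e$ being independent parameters.
\end{corollary}

\begin{proof}
Let $\T$ be the set of triangles of $G$. A plactic rewriting exchanges two letters that are not adjacent in $G$. If both lie in $B_j$, then so does the third letter, and $P(w|_{B_j})$ is unchanged. A forgotten rewriting trades one short side of a triangle for the other. These sides lie in the same $G_i$, are not maximal, and are not contained in any $B_j$. So all the statistics are invariants, and Theorem~\ref{thm:main} applies.
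\end{proof}

Given a tuple of ribbons, list its cells in content reading order. Join two cells if they attack each other or are adjacent in the same ribbon. This gives a natural unit interval graph, in which the edges of the second kind are maximal. A standard filling is encoded by listing its cells in increasing order of their entries, and the ribbons prescribe which edges of the second kind are inverted.

Taking $m=0$ and all $q_i$ equal in Corollary~\ref{cor:llt} therefore recovers the positivity of the LLT polynomials of ribbons. By the formula of Haglund, Haiman and Loehr~\cite{HHL}, it also recovers the positivity of the modified Macdonald polynomials $\widetilde H_\mu$. The other cases of the corollary refine these results.

\begin{example}
Let $\mu$ have exactly $k$ parts equal to $1$, and at least one larger part. Let $B$ consist of the first $k+1$ cells in the reading order of~\cite{HHL}. No triangle has two vertices in $B$. Hence the formula of~\cite{HHL} for $\widetilde H_\mu$ remains Schur positive when it is restricted to the standard fillings with a given value of $\inv$, a given set of descent cells, and a given tableau $P(w|_B)$.
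\end{example}

\end{document}
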